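\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\ecl}{\eta_{\rm cl}}
\newcommand{\eir}{\eta_{\rm irr}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\begin{document}
\title{Pumping of classical and quantum fluids by a rotating helical container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A helical container turning about its axis is indistinguishable from one
sliding along the axis with some speed $V$. We study the fraction $\eta$ of
this speed that it imparts to a fluid. For bosons with arbitrary pair
interaction, temperature and rotation rate we prove two-sided bounds on the
long-time average of $\eta$. They exclude the previously proposed state of
rest, and they fix $\eta$ exactly in the limit of a thin or tightly wound
pipe. For a dense, weakly interacting gas under slow rotation we prove, from
the many-body Schr\"odinger equation and uniformly in the length of the
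channel, that $\eta$ approaches an irrotational value strictly below the
classical one. This deficit is the helical Hess--Fairbank effect. In
Gross--Pitaevskii theory the irrotational value is attained exactly by a
unique stable state, below a speed that does not depend on the length.
\end{abstract}

\maketitle

\section{Classical gas in a rotating helical channel}

Three fluids are compared below in the same rotating container: a classical
gas, a Bose fluid with arbitrary pair interaction, and a weakly interacting
superfluid. Okulov \cite{Okulov:2017} proposed a helical analog of the
Hess--Fairbank effect \cite{Hess:1967}, in which a slowly turning container
leaves a superfluid at rest in the laboratory while a co-rotating observer
sees it travel along the axis. The supporting calculation uses a mean-field
trial function \cite{Okulov:2013}. We derive bounds from the many-body
equations instead. They show that the state of rest does not occur, and they
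identify the effect that does separate a superfluid from a classical gas.

We set $\hbar=m=k_B=1$ and use cylindrical coordinates $(r,\theta,z)$. Let
$\Sigma$ be a bounded, connected plane domain with smooth boundary, and let
$q\ne0$. The container consists of the points with $(r,\theta-qz)\in\Sigma$.
A long open channel is modeled by taking $z$ periodic, with a period $L$
that is any multiple of the pitch $2\pi/|q|$. A function of $(r,\theta-qz)$
is called screw invariant and is identified with a function on $\Sigma$.
A vector field is screw invariant if its cylindrical components are.
Integrals without a label extend over the container. The Hamiltonian of $N$
atoms is
\begin{equation}\label{H}
\hat H=\sum_{i}\Big[\frac{p_i^2}{2}+U(x_i)\Big]+\sum_{i<j}w(|x_i-x_j|),
\end{equation}
where $U$ is screw invariant and smooth up to the wall, and distances are
measured to the nearest periodic image. For $U=0$ this is a twisted pipe.
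For a disc $\Sigma$ and $q=-k/\ell$ it includes the optical helix of
Ref.~\cite{Okulov:2017} with diffraction neglected,
\begin{equation}
U\propto r^{2|\ell|}e^{-2r^2/D_0^2}\,[1+\cos(2kz+2\ell\theta)] .
\end{equation}

Rotation with angular velocity $\Omega$ replaces $\theta-qz$ by
$\theta-qz-\Omega t$. It is therefore the same as translation along the axis
with speed $V=-\Omega/q$. At every instant the container is invariant under
the flow of $X=e_z+qr\,e_\theta$. Hence the screw momentum
\begin{equation}
\hat K=\sum_i X(x_i)\cdot p_i=\hat P+q\hat J
\end{equation}
is conserved, however $\Omega$ varies in time. Here $\hat P$ and $\hat J$ are
the axial momentum and angular momentum, and the same letters without hats
denote mean values. A fluid that starts from rest has $K=0$. One number, the
pumped fraction $\eta$, then gives both momenta:
\begin{equation}\label{eta}
P=N\eta V,\qquad J=N\eta\,\Omega/q^2 .
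\end{equation}
Rest in the laboratory means $\eta=0$. We write
$\langle f\rangle=N^{-1}\int\rho f$, where $\rho$ is the density.

A classical gas in equilibrium with the moving container has the weight
$\exp[-(\hat H-V\hat P-\lambda\hat K)/T]$, with $\lambda$ fixed by $K=0$.
The momenta are Gaussian with mean $Ve_z+\lambda X$. Thus
$V+\lambda(1+q^2\langle r^2\rangle)=0$ and $P=N(V+\lambda)$, so that $\eta$
equals
\begin{equation}\label{cl}
\ecl[\rho]=\frac{q^2\langle r^2\rangle}{1+q^2\langle r^2\rangle}.
\end{equation}
The container acts as an Archimedes screw, as was found numerically for one
classical atom in Ref.~\cite{AlRsheed:2016}.

A second reference value belongs to potential flow. Given a screw-invariant
density, equip real vector fields with the scalar product
$(A,B)=\langle A\cdot B\rangle$. Let $\mathcal G$ be the closure of the
gradients of periodic functions $\phi$ that are smooth up to the wall. Let $G$
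be the orthogonal projection of $e_z$ on $\mathcal G$, and define
\begin{equation}\label{irr}
\eir[\rho]=\|G\|^2=1-\inf_\phi\langle|e_z-\nabla\phi|^2\rangle .
\end{equation}
The infimum is Leggett's variational expression for a superfluid fraction
\cite{Leggett:1970}, with a phase that depends on all three coordinates.
We have $\eir=0$ exactly when $\rho$, extended by zero, is independent of $z$.
For a screw-invariant density this means axial symmetry.

Since $\rho$ and $r$ are constant along the flow of $X$, every field $a(r)X$
is orthogonal to $\mathcal G$. Bessel's inequality for $e_z-G$ and the field
$X/|X|^2$, followed by Jensen's inequality, gives
\begin{equation}\label{gap}
\ecl-\eir\ \ge\ \Big\langle\frac1{1+q^2r^2}\Big\rangle
-\frac1{1+q^2\langle r^2\rangle}\ >\ 0 .
\end{equation}
We call the container a coiled pipe if the closure of $\Sigma$ avoids some
closed ray issuing from the origin. Then $\phi=\theta-qz$ is smooth and single
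valued, with $(e_z,\nabla\phi)=-q$ and
$\|\nabla\phi\|^2=q^2+\langle r^{-2}\rangle$. If $0<r_1\le r\le r_2$ in the
pipe, every screw-invariant density therefore satisfies
\begin{equation}\label{pipe}
\frac{q^2r_1^2}{1+q^2r_1^2}\le\frac{q^2}{q^2+\langle r^{-2}\rangle}
\le\eir<\ecl\le\frac{q^2r_2^2}{1+q^2r_2^2}.
\end{equation}

\section{Helical channel filled by a Bose fluid at any temperature and
rotation rate}

Now let (\ref{H}) act on symmetric wave functions that vanish at the wall.
The potential $w$ is bounded, or bounded outside a hard core imposed as a
Dirichlet condition, and may have either sign. The spectrum is discrete, and
$\hat P$ and $\hat K$ are form bounded by $\hat H$ with relative bound zero.
For a density matrix $\Gamma$ of finite energy and entropy $S(\Gamma)$, put
\begin{equation}
W=\Tr\hat H\Gamma-TS(\Gamma)-F_0\ \ge\ 0 .
\end{equation}
Here $F_0$ is the free energy of the Gibbs state $\Gamma_0$ in the container
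at rest. At $T=0$, $\Gamma_0$ is the normalized projector on the ground
states. By time reversal, $\Gamma_0$ has $P=K=0$.

The excess free energy $W$ controls the mean velocity $u=j/\rho$, where $j$
is the laboratory current density. This follows from Simon's diamagnetism of
spinless bosons \cite{Simon:1976,Simon:1979}. Replace $p_i$ by $p_i-A(x_i)$,
with $A$ real and smooth. The modulus of the heat kernel is then bounded
pointwise by the kernel at $A=0$. The bosonic trace is a sum over permutations
with positive signs, so the new free energy obeys $F(A)\ge F_0$.
Using $\Gamma$ as a trial state for $F(A)$ gives
$W-\int j\cdot A+\frac12\int\rho|A|^2\ge0$. Letting $A\to u$ in $L^2(\rho)$,
we obtain
\begin{equation}\label{dia}
W\ \ge\ \frac N2\|u\|^2\ \ge\ \frac{P^2}{2N}.
\end{equation}

For $V\neq0$, we call $\Gamma$ a \emph{pumped state} if it commutes with
$\hat K$ and with $\hat H-V\hat P$, and if
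\begin{equation}\label{pumped}
K=0,\qquad W\le VP .
\end{equation}
Both natural preparations of the fluid lead to such states.

The first is equilibrium at $T>0$, with
$\Gamma\propto\exp[-(\hat H-V\hat P-\lambda\hat K)/T]$ and $\lambda$ fixed by
$K=0$. This state minimizes $W-VP$ among states with $K=0$, and comparison with
$\Gamma_0$ gives (\ref{pumped}).

The second is the spin-up of an isolated fluid, with no assumption of
thermalization. Start from $\Gamma_0$ and let the speed $v(t)$ go monotonically
from $0$ to $V$ in a finite time. We take $v$ piecewise $C^1$ and allow
finitely many jumps, so a sudden start is included. In coordinates attached to
the container the state evolves with $\hat H-v\hat P$. This differs from the
rotating-frame generator only by $v\hat K$, which commutes with the state at
all times. The entropy and $K$ are conserved. By (\ref{dia}),
\begin{equation}
Y\equiv W-vP+\frac{Nv^2}{2}\ \ge\ \frac{(P-Nv)^2}{2N},
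\qquad
\frac{dY}{dt}=-\dot v\,(P-Nv)\le|\dot v|\sqrt{2NY}.
\end{equation}
A jump $\delta$ of $v$ changes $Y$ into
$Y-\delta(P-Nv)+N\delta^2/2\le(\sqrt Y+|\delta|\sqrt{N/2})^2$.
Since $Y=0$ initially and $v$ is monotone, $\sqrt Y\le|v|\sqrt{N/2}$
throughout. This says that $W\le vP$ at every instant.

After the ramp, the time average of the state $\Gamma_t$ converges to
$\sum_a\Pi_a\Gamma_t\Pi_a$, where $\Pi_a$ are the eigenprojectors of
$\hat H-V\hat P$. The convergence holds in trace norm even after multiplication
on both sides by $(\hat H-V\hat P+{\rm const})^{1/2}$, because this operator
commutes with the evolution. So the mean energy and momenta converge too.
Removing the off-diagonal blocks cannot lower the entropy. The long-time
average is thus a pumped state, and its $P$ is the time-averaged momentum.

\medskip
\noindent{\bf Theorem 1.} {\it Let $\ecl$ and $\eir$ be evaluated on the
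density of a pumped state. For all $N$, $L$, $T$, $V$ and $w$,
\begin{equation}\label{work}
(\eta-\eir)^2\le(\ecl-\eir)\Big(\frac{2W}{NV^2}-\eir\Big).
\end{equation}
Consequently
\begin{equation}\label{main1}
|\eta-\ecl|\le\sqrt{\ecl(\ecl-\eir)},\qquad
\eta\ge\frac{\eir}{2},\qquad
|1-\eta|\le\sqrt{1-\eir}.
\end{equation}}

\noindent{\it Proof.} The density is screw invariant because $\Gamma$ commutes
with $\hat K$. The state is a mixture of eigenfunctions $\Psi$ of
$\hat H-V\hat P$. Multiply the eigenvalue equation by
$\bar\Psi\sum_i\phi(x_i)$, integrate, and take the imaginary part. This gives
the continuity equation
\begin{equation}\label{cont}
\int(j-V\rho\,e_z)\cdot\nabla\phi=0 .
\end{equation}
Hence $u-VG$ is orthogonal to $\mathcal G$. It is also orthogonal to $X$,
because $(u,X)=K/N=0$ and $(G,X)=0$.

Next, $(e_z,X)=1$ and $\|X\|^2=1/(1-\ecl)$. We therefore have the orthogonal
decomposition
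\begin{equation}
e_z=G+(1-\ecl)X+R,\qquad \|R\|^2=\ecl-\eir .
\end{equation}
It follows that
\begin{equation}
V(\eta-\eir)=(u-VG,e_z)=(u-VG,R).
\end{equation}
By (\ref{dia}), $\|u-VG\|^2=\|u\|^2-V^2\eir\le2W/N-V^2\eir$, and the Schwarz
inequality gives (\ref{work}).

By (\ref{pumped}), $2W/(NV^2)\le2\eta$. Inserting this in (\ref{work}) and
completing the square gives the first bound in (\ref{main1}). The second
follows from $\sqrt{\ecl(\ecl-\eir)}\le\ecl-\eir/2$. For the third, put
$s=1-\ecl$ and $d=\ecl-\eir$. Then
$|1-\eta|\le s+\sqrt{(1-s)d}\le\sqrt{s+d}$, again by the Schwarz inequality.
\hfill$\square$

\medskip
Thus $\eta>0$ unless the density is axially symmetric. In a coiled pipe,
(\ref{pipe}) removes all reference to the unknown density:
\begin{equation}\label{apriori}
\eta\ \ge\ \frac12\,\frac{q^2r_1^2}{1+q^2r_1^2},\qquad
|1-\eta|\ \le\ \frac1{\sqrt{1+q^2r_1^2}} .
\end{equation}
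In a thin pipe, $r_1,r_2\to r_0$, Eqs.~(\ref{pipe}) and (\ref{main1}) give
\begin{equation}\label{thin}
\eta\ \to\ \frac{q^2r_0^2}{1+q^2r_0^2},
\end{equation}
uniformly in the particle number, length, interaction, temperature and speed.
Finally, suppose that $W\le VP/2$, which is the work of a reversible start
when $P$ is linear in $V$. Then (\ref{work}) reduces to $\eir\le\eta\le\ecl$.

The closest rigorous result that we know for this geometry concerns a single
particle. Briet, Kova\v r\'\i k, Raikov and Soccorsi (Theorem 3.1 of
Ref.~\cite{Briet:2009}) bound the lowest band of a twisted waveguide, which
places its effective mass between $1$ and $1+q^2\sup_\Sigma r^2$.

\section{Helical channel filled by a weakly interacting superfluid}

Theorem 1 allows the classical value. We now show that a superfluid selects
the irrotational one. Let $n=N/L$ and $w=w_0/n$. We assume that $w_0$ is
smooth and radial, has a nonnegative Fourier transform, and has a finite range
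smaller than $L/2$. The positive constants $c$ and $C$ below depend only on
$\Sigma$, $q$, $U$ and $w_0$.

Let $e_0$ be the minimum of
\begin{equation}\label{hartree}
\int_\Sigma\Big[\tfrac12|\nabla\varphi|^2+U|\varphi|^2
+\tfrac12(w_0*|\varphi|^2)\,|\varphi|^2\Big]
\end{equation}
over screw-invariant $\varphi$ that vanish at the wall and have
$\int_\Sigma|\varphi|^2=1$. The gradient and the convolution are
three-dimensional. By convexity in $|\varphi|^2$ there is a unique positive
minimizer $\varphi_0$. It solves
\begin{equation}
M\varphi_0=0,\qquad M=-\tfrac12\Delta+U+w_0*\varphi_0^2-\mu_0 .
\end{equation}
It is smooth up to the wall by elliptic regularity, and its normal derivative
there is nonzero by Hopf's lemma. Integration by parts gives
\begin{equation}\label{gsr}
\int\varphi_0\bar f\,M(\varphi_0f)=\tfrac12\int\varphi_0^2|\nabla f|^2 .
\end{equation}
On screw-invariant functions $\partial_z=-q\partial_\theta$, so $M$ reduces to
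a uniformly elliptic Dirichlet operator $M_\Sigma$ on $\Sigma$. Its eigenvalues
are $0=\nu_0<\nu_1\le\dots$, and Weyl's law gives $\nu_i\ge ci$.

Put $\rho_0=n\varphi_0^2$ and $\eta_0=\eir[\rho_0]$. The function
$\partial_z\varphi_0$ is orthogonal to $\varphi_0$ on $\Sigma$, so the
Dirichlet problem $M_\Sigma\chi=-\partial_z\varphi_0$ has a smooth real
solution. The quotient $\phi_0=\chi/\varphi_0$ is smooth up to the wall and
satisfies $\nabla\cdot[\varphi_0^2(e_z-\nabla\phi_0)]=0$. Therefore
$G=\nabla\phi_0$ and
\begin{equation}\label{eta0}
\eta_0=\int_\Sigma\varphi_0^2\,\partial_z\phi_0 .
\end{equation}
This number is independent of $n$ and $L$. It vanishes only if $\varphi_0$ is
axially symmetric, which forces both $\Sigma$ and $U$ to be so.

\medskip
\noindent{\bf Theorem 2.} {\it Let $\varepsilon=(1+T^{5/2})/n$. For every
$L$, every pumped state satisfies
\begin{equation}\label{main2}
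|\eta-\eta_0|\le C\Big(|V|+\frac{\varepsilon}{|V|}\Big),\qquad
\big|\ecl[\rho]-\ecl[\rho_0]\big|\le C\big(|V|+\sqrt\varepsilon\,\big).
\end{equation}}

By (\ref{gap}), $\ecl[\rho_0]-\eta_0$ is a positive constant. Fix any $T$,
then a small $V$, then a large $n$. The fluid is then pumped less than a
classical gas with the same density profile, by a margin that persists as
$L\to\infty$. The proof uses only the transverse gap $\nu_1$ and needs no
phase coherence along the channel. The gap enters through the following
estimate.

\medskip
\noindent{\bf Lemma.} {\it Let the weight $\sigma$, the real field $Z$ and the
real function $h$ be screw invariant and $C^1$ up to the wall. Assume that
$\frac12\varphi_0^2\le\sigma\le2\varphi_0^2$ and
\[
\int_\Sigma\sigma=1,\qquad \nabla\cdot(\sigma Z)=0,\qquad
\int_\Sigma\sigma Z_z=\int_\Sigma\sigma h=0 .
\]
Let $f$ be a periodic $C^1$ function vanishing near the wall, and put
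$\mathcal D=\int\sigma|\nabla f|^2$. Then
\begin{equation}\label{lem}
\Big|\int\sigma\,\im(\bar f\,Z\cdot\nabla f)\Big|\le C\|Z\|_\infty\mathcal D,
\qquad
\Big|\int\sigma h|f|^2\Big|\le
C\|h\|_\infty\Big(\mathcal D\int\sigma|f|^2\Big)^{1/2}.
\end{equation}}

\noindent{\it Proof.} Write $f=f_0(z)+f_1$, where $f_0(z)$ is the mean of $f$
with weight $\sigma$ over the section at height $z$. The gap $\nu_1$ gives a
Poincar\'e inequality on each section for the weight $\varphi_0^2$, and hence
for the comparable weight $\sigma$. Also, $f_0'(z)$ is the weighted mean of
$X\cdot\nabla f$. Thus
\begin{equation}\label{poinc}
\int\sigma|f_1|^2+\int\sigma|f_0'|^2\le C\mathcal D .
\end{equation}
Integrate by parts in the term containing $\bar f_0$, using
$\nabla\cdot(\sigma Z)=0$. The product $f_0\bar f_0'$ drops out because
$\int_\Sigma\sigma Z_z=0$, and what remains is
\begin{equation}
\int\sigma\bar f\,Z\cdot\nabla f
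=\int\sigma\bar f_1\,Z\cdot\nabla f-\int\sigma f_1Z_z\bar f_0' .
\end{equation}
Similarly,
$\int\sigma h|f|^2=\int\sigma h\,[2\,{\rm Re}(\bar f_0f_1)+|f_1|^2]$.
Both bounds now follow from (\ref{poinc}), the Schwarz inequality and
$\int\sigma|f|^2=\int\sigma(|f_0|^2+|f_1|^2)$. \hfill$\square$

\medskip
\noindent{\it Proof of Theorem 2.} Let $\gamma$ be the one-body density
matrix, with trace $N$, and let $\mathcal M=\Tr M\gamma$. We first show that
\begin{equation}\label{Mbound}
\mathcal M\le CN(V^2+\varepsilon).
\end{equation}
The periodized potential $w$ is positive definite, so the measure
$\sum_i\delta_{x_i}-\rho_0$ has nonnegative self-energy. This is Onsager's
device \cite{Onsager:1939}, and it gives
\begin{equation}\label{ons}
\hat H\ \ge\ \sum_iM_i+Ne_0-\tfrac12Nw(0).
\end{equation}
The product state with all atoms in $\varphi_0/\sqrt L$ shows that
$F_0\le Ne_0$. Hence $\mathcal M-TS\le W+Nw(0)/2$. The Gibbs variational
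principle gives $\mathcal M/2-TS\ge-T\ln\Xi$, where
$\Xi=\Tr\exp(-\sum_iM_i/2T)$. Subtracting,
\begin{equation}\label{M2}
\mathcal M\le2W+Nw_0(0)/n+2T\ln\Xi .
\end{equation}
The last term is absent at $T=0$. By (\ref{dia}) and (\ref{pumped}),
$|P|\le2N|V|$, and so $W\le2NV^2$.

To bound $\Xi$, use the coordinates $(r,\theta-qz,z)$, in which the container
is the product of $\Sigma$ with a circle. The transverse derivatives of $f$,
as well as $\partial_\theta f$ and $X\cdot\nabla f$, are bounded by
$C|\nabla f|$. Equation (\ref{gsr}) therefore implies
$M\ge c\,[M_\Sigma-(X\cdot\nabla)^2]$. By the min-max principle, the ordered
eigenvalues of $M/2$ dominate the ordered numbers $c(\kappa^2+i)$, where
$\kappa\in(2\pi/L)\mathbb Z$ and $i=0,1,\dots$. The occupation of the zero
mode is fixed by $N$ and the other occupations. Summing freely over those,
and writing $a_s=cs/T$, we find
\begin{equation}
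\ln\Xi\le\sum_{s\ge1}\frac1s\sum_{(\kappa,i)\ne(0,0)}e^{-a_s(\kappa^2+i)}
\le\sum_{s\ge1}\frac1s\Big[\Big(1+\frac L{\sqrt{a_s}}\Big)
\Big(1+\frac1{a_s}\Big)-1\Big]
\le CL\,(T^{1/2}+T^{3/2}).
\end{equation}
The last step uses $L\ge2\pi/|q|$. Since $L=N/n$, Eq.~(\ref{M2}) now yields
(\ref{Mbound}).

Next put
\begin{equation}
Z=e_z-\nabla\phi_0-(1-\eta_0)X,\qquad h=\partial_z\phi_0-\eta_0=-Z_z .
\end{equation}
By the equation for $\phi_0$ and by (\ref{eta0}), these satisfy the hypotheses
of the Lemma with $\sigma=\varphi_0^2$. The continuity equation (\ref{cont})
and $K=0$ give the exact identity
\begin{equation}\label{ident}
P-NV\eta_0=V\int\rho h+\int j\cdot Z .
\end{equation}
By (\ref{gsr}) and density, (\ref{lem}) extends to all $f$ with
$\varphi_0f\in H_0^1$. Apply it to each eigenfunction $\varphi_0f$ of $\gamma$
and sum with the occupation numbers. The result is
\begin{equation}
\Big|\int j\cdot Z\Big|\le C\mathcal M,\qquad
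\Big|\int\rho h\Big|\le C\sqrt{N\mathcal M}.
\end{equation}
Together with (\ref{Mbound}) and (\ref{ident}), this gives
$|P-NV\eta_0|\le CN(V^2+\varepsilon)$, which is the first claim. The second
follows in the same way from the choice
$h=r^2-\int_\Sigma\varphi_0^2r^2$. \hfill$\square$

\medskip
In the Gross--Pitaevskii theory used in Ref.~\cite{Okulov:2017}, the
irrotational law is exact at finite speed. Take $w_0=g\delta$ with
$g=4\pi a_Sn\ge0$, where $a_S$ is the scattering length. The construction of
$\varphi_0$ and $\eta_0$ and the Lemma are unchanged. The density $n$ now
enters only through $g$, so we normalize $\int|\psi|^2=L$, set $N=L$ in
(\ref{eta}), and write
\begin{equation}
E[\psi]=\int\Big[\tfrac12|\nabla\psi|^2+U|\psi|^2+\tfrac g2|\psi|^4\Big].
\end{equation}

\noindent{\bf Theorem 3.} {\it There is $V_c>0$, independent of $L$, such that
for $0<|V|<V_c$ the minimizer $\psi_V$ of $E-VP$ at fixed norm and $K=0$ is
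unique up to a constant phase. It is screw invariant, has no zeros inside the
container, and satisfies
\begin{equation}\label{main3}
\eta=\eir\big[|\psi_V|^2\big]=\eta_0+O(V^2).
\end{equation}
Every $\psi\in H_0^1$ with the same norm and $K=0$, screw invariant or not,
obeys
\begin{equation}\label{stab}
(E-VP)[\psi]-(E-VP)[\psi_V]\ \ge\
\frac14\int|\psi_V|^2\Big|\nabla\frac{\psi}{\psi_V}\Big|^2
+\frac g2\int\big(|\psi|^2-|\psi_V|^2\big)^2 .
\end{equation}}

\noindent{\it Proof.} We look for a screw-invariant solution of
\begin{equation}\label{gpe}
-\tfrac12\Delta\psi+U\psi+g|\psi|^2\psi+iV\partial_z\psi=\mu\psi,\qquad
\int_\Sigma|\psi|^2=1,\qquad \im\int_\Sigma\varphi_0\psi=0 .
\end{equation}
The unknowns are $\psi\in C^{3,\alpha}(\overline\Sigma)$, vanishing at the
wall, and $\mu\in\mathbb C$. Linearize at $V=0$, $\psi=\varphi_0$,
$\mu=\mu_0$, with $\delta\psi=a+ib$. The homogeneous linear system is
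\begin{equation}
(M_\Sigma+2g\varphi_0^2)\,a=\varphi_0\,{\rm Re}\,\delta\mu,\qquad
M_\Sigma b=\varphi_0\im\delta\mu,\qquad
\int_\Sigma\varphi_0a=\int_\Sigma\varphi_0b=0 .
\end{equation}
Pairing the first two equations with $a$ and $b$, and using $\nu_1>0$, shows
that the only solution is zero. By Schauder theory the linearization is
Fredholm of index zero, so it is invertible. The implicit function theorem
gives a smooth branch $(\psi_V,\mu_V)$, which does not involve $L$. Pairing
(\ref{gpe}) with $\bar\psi_V$ shows that $\mu_V$ is real. Local uniqueness
gives $\psi_{-V}=\bar\psi_V$.

Because $\varphi_0$ has a simple zero at the wall, $\psi_V/\varphi_0$ depends
smoothly on $V$ in $C^2(\overline\Sigma)$. For small $V$ we can therefore write
$\psi_V=\sqrt\sigma\,e^{i\Theta}$, with $\Theta=O(V)$ and
$\sigma/\varphi_0^2=1+O(V^2)$ in $C^2$. The imaginary part of (\ref{gpe}),
multiplied by $\bar\psi_V$, reads
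$\nabla\cdot[\sigma(\nabla\Theta-Ve_z)]=0$. Hence $\nabla\Theta=VG$ and
$\eta=\eir[\sigma]$. The infimum in (\ref{irr}) changes by a factor $1+O(V^2)$
when $\varphi_0^2$ is replaced by $\sigma$, which proves (\ref{main3}).
Screw invariance gives $\hat K\psi_V=0$.

For minimality we use the factorization $\psi=\psi_Vf$ of Lassoued and
Mironescu \cite{Lassoued:1999}. Absorbing the current term into the kinetic
term follows the idea of Aftalion, Jerrard and Royo-Letelier
\cite{Aftalion:2011} for planar traps. Put
\begin{equation}
\lambda=-V(1-\eta),\qquad Z=\nabla\Theta-Ve_z-\lambda X .
\end{equation}
Then $\nabla\cdot(\sigma Z)=0$, $\int_\Sigma\sigma Z_z=0$ and
$\|Z\|_\infty\le C|V|$. Equation (\ref{gpe}), the relation $\hat K\psi_V=0$
and the equality of the norms give
\begin{equation}
(E-VP-\lambda K)[\psi]-(E-VP)[\psi_V]
=\int\sigma\Big[\tfrac12|\nabla f|^2+\im(\bar f\,Z\cdot\nabla f)\Big]
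+\frac g2\int\sigma^2(|f|^2-1)^2 .
\end{equation}
By the Lemma, the first integral is at least $(\frac12-C|V|)\mathcal D$. This
holds first for smooth $\psi$ vanishing near the wall, and then on $H_0^1$ by
density. Choosing $CV_c\le\frac14$ and setting $K=0$ gives (\ref{stab}).
Its right side vanishes only for constant $f$, which proves uniqueness.
\hfill$\square$

\medskip
The norm, $K$ and $E-VP$ are conserved by the Gross--Pitaevskii evolution.
So (\ref{stab}) is also a nonlinear stability estimate for three-dimensional
perturbations with the same norm and $K=0$.

\section{Discussion}

A rotating helical container does not leave a Bose fluid at rest. Rotation
about the axis does not change axial velocities, so the laboratory and the
co-rotating observer measure the same drift $\eta V$. Take a coiled pipe with
the dimensions of an optical helix, for example pitch $1\,\mu$m and inner
radius $20\,\mu$m. Then $|q|r_1>125$, and (\ref{apriori}) gives
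$|1-\eta|<0.008$ at every temperature and rotation rate.

Part of the picture in Refs.~\cite{Okulov:2017,Okulov:2013} is recovered in
this tightly wound limit. The drift tends to the speed of the pattern, and $J$
is only the small fraction $\eta/(q^2\langle r^2\rangle)$ of the rigid value.
By (\ref{cl}), however, a classical gas in the same smooth container behaves
alike. The complete co-rotation of a viscous liquid requires tangential
friction at the wall, which destroys the conservation of $K$.

The quantum signature is the deficit $\ecl-\eta$, which Theorems 2 and 3
establish and (\ref{gap}) bounds from below. In a tightly wound coiled pipe,
(\ref{gap}) and (\ref{pipe}) determine it through two moments of the density
$\rho_0$:
\begin{equation}
\frac{1-\eta_0}{1-\ecl}=\langle r^2\rangle\langle r^{-2}\rangle
\Big[1+O\Big(\frac1{q^2r_1^2}\Big)\Big].
\end{equation}
The superfluid slips backward through the screw faster than the classical gas
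by this factor. A wide radial profile is thus needed to see the effect, in
agreement with the universal thin-pipe law (\ref{thin}).

Lieb, Seiringer and Yngvason \cite{Lieb:2002} proved superfluid response for
the ground state of a dilute gas in an axially symmetric container of fixed
size. Theorem 2 treats a container that does drag the fluid. It also covers
positive temperature, arbitrary length and the infinite-time average of the
exact dynamics. Unlike their result, it requires a soft interaction at high
density, and it is informative for $\varepsilon\ll|V|\ll1$. Theorem 1 applies
to hard-core models of liquid $^4$He as well, but we have not proved a strict
deficit for them. All the results assume exact screw symmetry, so diffraction
of the beams and the ends of a real channel are not included.

\end{document}
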